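\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\Bc{\mathcal{B}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Rc{\mathcal{R}}
\def\Tc{\mathcal{T}}
\def\Wc{\mathcal{W}}
\def\Ms{\mathsf{M}}
\def\Qs{\mathsf{Q}}
\def\es{\mathsf{e}}
\def\eps{\varepsilon}
\def\trans{^{\intercal}}
\def\ep{\hbox{ }\hfill$\Box$\medskip}
\def\pf{\noindent\textbf{Proof.} }
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Feynman-Kac Formula and Optimal Penalization Rate for HJB Equations with Non Dominated Controlled Intensity}
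\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choukroun and Cosso represented the viscosity solution of a Hamilton-Jacobi-Bellman equation with a non dominated family of L\'evy measures by the minimal solution to a constrained backward SDE. We prove this formula without their assumptions on the control set and on the dependence on the control. The control set is any measurable space, the coefficients and the L\'evy measure are only measurable in the control, and the generator may depend in a nonconvex way on the solution, its gradient and its jumps. We also identify the solution with the value function of the underlying control problem. We then determine the speed of the penalization which constructs the minimal solution. If the rewards have modulus of continuity $\rho$ and the operators are Lipschitz in the control in a weak sense, the error at level $n$ is $O(\rho(n^{-1/4}))$. For every $\rho$ this order is attained. In particular, the optimal rate for Lipschitz data is $n^{-1/4}$.
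\end{abstract}

\noindent{\bf 2020 Math Subject Classification:} 60H10, 60H30, 49L25, 93E20.

\section{Introduction}

Control randomization, as developed by Kharroubi and Pham \cite{KP}, represents the solution of a Hamilton-Jacobi-Bellman (HJB) equation through a backward stochastic differential equation (BSDE) under a single probability measure, with no ellipticity assumption. Choukroun and Cosso \cite{CC} extended the method to equations in which the control also selects the L\'evy measure. We study their representation for the integro-partial differential equation
\begin{equation}\label{HJB}
\partial_t v+\sup_{a\in A}\Big[\Lc^av+f\big(x,a,v,\sigma\trans(x,a)D_xv,\Bc^av\big)\Big]=0\ \text{ on }[0,T)\times\R^d,\qquad v(T,\cdot)=g,
\end{equation}
where, with $\beta=\beta(x,a,e)$,
\begin{align*}
\Lc^a\phi(x)&=b(x,a)\cdot D\phi(x)+\tfrac12\mathrm{tr}\big(\sigma\sigma\trans(x,a)D^2\phi(x)\big)\\
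&\quad+\int_E\big(\phi(x+\beta)-\phi(x)-\beta\cdot D\phi(x)\big)\lambda(a,de),\\
\Bc^a\phi(x)&=\int_E\big(\phi(x+\beta)-\phi(x)\big)\gamma(a,e)\lambda(a,de).
\end{align*}
The measures $\lambda(a,\cdot)$ may be mutually singular and $\sigma$ may be degenerate. Equations of this kind arise when both the volatility and the jump intensity of a model are uncertain.

In \cite{CC} the control is replaced by $I_s=h(p+B_s-B_t)$, where $B$ is an auxiliary Brownian motion and $h$ maps $\R^q$ into $A$. The state $X$ is driven by a Brownian motion $W$ and by a random measure with compensator $\lambda(I_s,de)ds$. One looks for the minimal solution to a BSDE whose integrand $V$ with respect to $B$ is constrained to vanish. It is the increasing limit of the solutions to the BSDEs in which the constraint is replaced by a term $n|V|$ in the generator. Denote by $v_n(t,x,p)$ their initial values. The main theorem of \cite{CC} (Theorem 4.1 of the first arXiv version, to which all our references point) says that $v=\lim_n v_n$ does not depend on the initial control in the interior of $A$, and is a viscosity solution to \eqref{HJB} with $f=f(x,a)$. It requires $A\subset\R^q$ to be compact and to be the image of a $C^2$ map $h$, a topological condition (H$A$) on $A$ and $h$, Lipschitz dependence of $b,\sigma,\beta$ on $a$, and three conditions (H$\lambda$) on the kernel. The latter express continuity in $a$ and uniform negligibility of the small jumps. The authors also expect, without proving it, that $v$ is the value function of the problem with controlled intensity.

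Randomized BSDEs have since been identified with value functions for path-dependent diffusions \cite{FP}, for jump-diffusions with a fixed L\'evy measure \cite{BCC}, and for pure jump processes with bounded controlled rates \cite{BF}. Brownian randomization is used again in \cite{CPX}, and \cite{F} is a recent survey. On the analytic side, Neufeld and Nutz \cite{NN} prove uniqueness for non dominated L\'evy triplets with uniformly negligible small jumps, and \cite{H,S} treat solutions of polynomial growth. Rates are known for the time discretization of the BSDE of \cite{KP}, see \cite{KLP}. We know of no rate for the convergence of $v_n$, even in the absence of jumps.

Our first result, Theorem \ref{T:main}, removes all the assumptions on $A$, $h$ and $\lambda$ listed above, and allows the nonlinear generator in \eqref{HJB}. For every measurable $h$, the limit $v$ is independent of $p$ and is the unique viscosity solution to \eqref{HJB}, with the supremum taken over those controls that $h$ sees outside Lebesgue null sets. For every $A$ there is an $h$ that recovers the full supremum, and one scalar Brownian motion $B$ is enough. The function $v$ is the value of the control problem, and all the components of the penalized solutions converge strongly.

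Our second result concerns the speed of convergence. Let $\rho$ be the modulus of continuity of $f$ and $g$. Under a weak Lipschitz condition in the control, Theorem \ref{T:rate} gives, locally uniformly,
\[
0\ \le\ v(t,x)-v_n(t,x,p)\ \le\ C\rho\big(n^{-1/4}\big).
\]
For Lipschitz data one might hope for $n^{-1/2}$, since the penalized problem can change its control in a time of order $1/n$. This is false. Theorem \ref{T:sharp} shows that for every modulus $\rho$ the order above is attained, by an example without jumps which satisfies all the assumptions of \cite{CC}. We do keep two features of the setting of \cite{CC}: the jumps are bounded by $C(1+|x|)$, and $\lambda$ does not depend on $x$.

The proofs do not use the Jensen-Ishii lemma. We build smooth supersolutions by Krylov's method of shaking the coefficients \cite{K99,K00}, in the form of an inf-convolution. The usual next step, a linear mollification, requires a convex equation. We replace it by a Cole-Hopf type average $-\kappa^{-1}\log(\varpi*e^{-\kappa u})$, whose concavity pays for the nonconvexity of $f$. The regularized $v_n$ satisfies a differential inequality in $p$, which we integrate against $e^{-n|p|}$. This needs no continuity in the control, and leads to an error $\eps+n^{-1}\eps^{-3}$ at regularization scale $\eps$. The same balance appears in the bound of order $1/4$ for piecewise constant policies due to Jakobsen, Picarelli and Reisinger \cite{JPR}. Uniqueness is obtained through Nisio's semigroup \cite{N}, which was applied to nonlinear L\'evy processes in \cite{DKN}.

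Section \ref{S:prelim} contains the assumptions and the forward equation. Section \ref{S:BSDE} introduces the constrained and the penalized BSDEs. The Feynman-Kac formula is proved in Section \ref{S:FK}, and the rate and its optimality in Section \ref{S:rate}. Two appendices establish the properties of the regularization.

\section{Notations and preliminaries}\label{S:prelim}

Let $A$ be a nonempty measurable space, $E$ a Borel subset of a Euclidean space with $0\notin E$, and $\lambda$ a kernel from $A$ into $E$. The maps $b,\sigma,\beta,\gamma,f,g$ of \eqref{HJB} and $h\colon\R^q\to A$ are measurable, and $\sigma$ takes values in $\R^{d\times d}$. We write $\jb{x}=(1+|x|^2)^{1/2}$ and $u(t)=u(t,\cdot)$. A \emph{modulus} is a nonzero, continuous, nondecreasing and subadditive function $\rho$ on $[0,\infty)$ with $\rho(0)=0$. It satisfies
\begin{equation}\label{mod}
\rho(r)\le\rho(\delta)(1+r/\delta),\qquad r\ge0,\ \delta>0.
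\end{equation}
Throughout the paper the following conditions hold, for a constant $L\ge1$, a modulus $\rho$, and all values of the variables.

\medskip\noindent{\bf (HFC)}
\begin{itemize}
\item[(i)] $|b(x,a)-b(x',a)|+|\sigma(x,a)-\sigma(x',a)|\le L|x-x'|$ and $|b(0,a)|+|\sigma(0,a)|\le L$.
\item[(ii)] $|\beta(x,a,e)-\beta(x',a,e)|\le L|x-x'|(1\wedge|e|)$ and $|\beta(0,a,e)|\le L(1\wedge|e|)$.
\item[(iii)] $\int_E(1\wedge|e|^2)\lambda(a,de)\le L$.
\end{itemize}
{\bf (HBC)}
\begin{itemize}
\item[(i)] $0\le\gamma(a,e)\le L(1\wedge|e|)$ and $|f(0,a,0,0,0)|+|g(0)|\le L$.
\item[(ii)] $f(x,a,y,z,\ell)$ is $L$-Lipschitz in each of $y,z,\ell$, and nondecreasing in $\ell$.
\item[(iii)] $g$ and $f(\cdot,a,y,z,\ell)$ have modulus of continuity $\rho$.
\end{itemize}
We say that \emph{the data are Lipschitz} if $\rho(r)=Lr$. For $\delta\in(0,1]$ put $L_\delta=\rho(\delta)/\delta$ and
\begin{equation}\label{lipapprox}
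g_\delta(x)=\inf_{x'}\big[g(x')+L_\delta|x-x'|\big],\qquad f_\delta(x,\cdot)=\inf_{x'}\big[f(x',\cdot)+L_\delta|x-x'|\big].
\end{equation}
These are Lipschitz data, with a larger $L$. By \eqref{mod}, $0\le g-g_\delta\le\rho(\delta)$ and $0\le f-f_\delta\le\rho(\delta)$.

Since the coefficients do not depend on time, we allow any $t\le T$. Estimates are understood on bounded time intervals. Constants $C$ may depend on the interval and on $L,\rho(1),d,q$, but not on $h$, $n$ or $\eps$. We write $C_n$ when dependence on $n$ is allowed.

For $\phi\in C^{1,2}$ set
\[
H^a[\phi]=\partial_t\phi+\Lc^a\phi+f\big(x,a,\phi,\sigma\trans(x,a)D_x\phi,\Bc^a\phi\big).
\]
Let $C^{1,2}_{pol}$ consist of those $\phi$ for which $\phi,\partial_t\phi,D_x\phi,D_x^2\phi$ have polynomial growth. Let $\Wc_k$ be the set of nonnegative linear combinations of $1,\jb x,\dots,\jb x^k$. By Taylor's formula there is $\Lambda_k$, with $\Lambda_0=L$, such that
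\begin{equation}\label{weight}
|\Lc^a\chi|+L\big(\chi+|\sigma\trans D\chi|+|\Bc^a\chi|\big)\le\Lambda_k\chi,\qquad\chi\in\Wc_k,\ a\in A.
\end{equation}
Hence, for every nonnegative $C^1$ function $c(t)$,
\begin{equation}\label{barrier}
\pm\big(H^a[\phi\pm c\chi]-H^a[\phi]\big)\le(c'+\Lambda_kc)\chi.
\end{equation}

The next condition says that the randomization sees the whole Hamiltonian.

\medskip\noindent{\bf (H$h$)}\quad $\displaystyle\sup_{a\in A}H^a[\phi](t,x)=\esssup_{p\in\R^q}H^{h(p)}[\phi](t,x)$ for all $\phi\in C^{1,2}$ and all $(t,x)$.

\medskip\noindent It is a choice of $h$, and not a restriction on the equation.

\begin{Lemma}\label{L:h}
{\rm(i)} The maps $(\phi,t,x)\mapsto H^a[\phi](t,x)$, $a\in A$, are equicontinuous when $C^{1,2}$ carries the topology of locally uniform convergence of $\phi,\partial_t\phi,D_x\phi,D^2_x\phi$.

{\rm(ii)} For every $q\ge1$ there is a measurable $h\colon\R^q\to A$ satisfying {\rm(H$h$)}.

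{\rm(iii)} For every measurable $h$ there is a measurable set $A_h\subset A$, containing $h(p)$ for almost every $p$, such that {\rm(H$h$)} holds with $A_h$ in place of $A$.
\end{Lemma}
\pf The integrands in $\Lc^a\phi$ and $\Bc^a\phi$ are
\[
\int_0^1(1-r)\,\beta\cdot D^2\phi(x+r\beta)\beta\,dr\qquad\text{and}\qquad\gamma\int_0^1D\phi(x+r\beta)\cdot\beta\,dr.
\]
So (i) follows from (HFC) and (HBC). It is therefore enough to check (H$h$) on a dense sequence $(\phi_i,t_i,x_i)$. For (ii), choose a maximizing sequence in $A$ for each $i$, and let $h$ take each of these countably many values on a set of positive measure. For (iii), let $A_h$ be the set of $a$ such that $H^a[\phi_i](t_i,x_i)\le\esssup_pH^{h(p)}[\phi_i](t_i,x_i)$ for all $i$.\ep

We now construct the forward process, using the classical representation of a L\'evy kernel as an image of Lebesgue measure. There is a measurable map $\es\colon A\times(0,\infty)\to E\cup\{0\}$ such that $\lambda(a,\cdot)$ is the restriction to $E$ of the image of Lebesgue measure under $\es(a,\cdot)$. Indeed, the set $E_j=\{e\in E:2^{-j}<1\wedge|e|\le2^{1-j}\}$ has mass at most $4^jL$. Complete $\lambda(a,\cdot\cap E_j)$ to this mass by an atom at $0$. Then use, on disjoint intervals of lengths $4^jL$, the fact that a probability kernel into a Borel space is a measurable image of the uniform law \cite[Lemma 3.22]{Kal}. Functions on $E$ are extended by $0$ at $e=0$.

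Let $W$ and $B$ be Brownian motions in $\R^d$ and $\R^q$, and $N$ a Poisson random measure on $\R_+\times(0,\infty)$ with Lebesgue intensity, all independent. When the initial time is $t$, we use the augmented filtration generated by their increments after $t$. A \emph{control} is a predictable $A$-valued process $I$. Let $\pi$ be the image of $N$ under $(s,r)\mapsto(s,\es(I_s,r))$, restricted to marks in $E$. Its compensator is $\lambda(I_s,de)ds$, which may have infinite mass. Writing $\hat U_s=U_s(\es(I_s,\cdot))$, we have $\int U\,d\tilde\pi=\int\hat U\,d\tilde N$ for the compensated measures. Thus
\begin{equation}\label{SDE}
dX_s=b(X_s,I_s)ds+\sigma(X_s,I_s)dW_s+\int_E\beta(X_{s-},I_s,e)\tilde\pi(ds,de),\qquad X_t=x,
\end{equation}
is a standard equation with random Lipschitz coefficients. It has a unique solution, and, uniformly in $I$ and for every $k$,
\begin{equation}\label{moments}
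\E\sup_{t\le s\le T}\jb{X_s}^k\le C(k)\jb x^k,\qquad\E|X_s-x|^2\le C\jb x^2(s-t).
\end{equation}
The \emph{randomized control} is $I_s=h(P_s)$, where $P_s=p+B_s-B_t$.

\section{The constrained BSDE}\label{S:BSDE}

For the randomized control, and with $\ell_r=\int_EU_r(e)\gamma(I_r,e)\lambda(I_r,de)$, consider on $[t,T]$
\begin{align}
Y_s&=g(X_T)+\int_s^Tf(X_r,I_r,Y_r,Z_r,\ell_r)dr+K_T-K_s\notag\\
&\quad-\int_s^TZ_rdW_r-\int_s^TV_rdB_r-\int_s^T\!\!\int_EU_r(e)\tilde\pi(dr,de),\label{BSDE}\\
V_s&=0\qquad ds\otimes d\mathbb P\text{-a.e.}\label{constraint}
\end{align}
Here $Y$ is c\`adl\`ag and adapted, with $\|Y\|_{\mathbf S^2}^2=\E\sup_s|Y_s|^2<\infty$. The integrands $Z,V,U$ are predictable and square integrable, the last one with respect to $\lambda(I_s,de)\,ds\,d\mathbb P$. The process $K\in\mathbf S^2$ is predictable and nondecreasing, with $K_t=0$. A solution is \emph{minimal} if its $Y$ component lies below that of every other solution.

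\subsection{The penalized equation}

We shift the initial time to $0$. Given a control $I$ and $n\ge0$, put
\[
F^n_s(y,z,\nu,u)=f\big(X_s,I_s,y,z,(u,\hat\gamma_s)_{L^2(0,\infty)}\big)+n|\nu|,\qquad\hat\gamma_s=\gamma(I_s,\es(I_s,\cdot)).
\]
We say that $Y\in\mathbf S^2$ has \emph{remainder} $K$ if
\begin{equation}\label{pen}
dY_s=-F^n_s(Y_s,Z_s,V_s,\hat U_s)ds-dK_s+Z_sdW_s+V_sdB_s+\hat U_sd\tilde N_s,
\end{equation}
where the integrands are square integrable and $K$ is predictable with square integrable variation. We call $Y$ a \emph{solution} if $K=0$, and a \emph{supersolution} if $K$ is nondecreasing. Since $F^n$ is Lipschitz, each square integrable terminal condition determines a unique solution, which satisfies the usual $L^2$ bounds and stability estimates \cite[Lemma 2.4]{TL}, \cite[Section 2]{BBP}. By It\^o's formula, for $\phi\in C^{1,2}_{pol}$ the process $\phi(t+s,X_s)$ has remainder $dK_s=-H^{I_s}[\phi](t+s,X_s)ds$.

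We record the standard linearization behind the comparison theorem (see \cite{R}).

\begin{Lemma}\label{L:lin}
Let $Y$ have remainder $K$ and let $Y'$ be a solution. There is a positive process $\Gamma$, with $\E\sup_{r\le s}|\Gamma_r-1|^2\le C_ns$, such that $\Gamma_s(Y_s-Y_s')+\int_0^s\Gamma_{r-}dK_r$ is a martingale. In particular, if $K$ is nondecreasing up to a stopping time $\vartheta$ and $Y_\vartheta\ge Y'_\vartheta$, then $Y\ge Y'$ on $[0,\vartheta]$.
\end{Lemma}
\pf The difference of the two generators can be written as
\[
c^1(Y-Y')+c^2\cdot(Z-Z')+c^3\cdot(V-V')+c^4(\hat U-\hat U',\hat\gamma)_{L^2},
\]
with bounded predictable coefficients and $c^4\ge0$. Let $\Gamma$ be the stochastic exponential of $\int(c^1ds+c^2dW+c^3dB+c^4\hat\gamma\,d\tilde N)$. Its jumps are nonnegative and $\|\hat\gamma_s\|_{L^2}^2\le L^3$, which gives positivity and the estimate. By It\^o's formula the process in the statement is a local martingale, and its supremum is integrable.\ep

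Let $\varphi(x,p)$ be Borel, of polynomial growth in $x$ uniformly in $p$. For the randomized control, let $S^{h,n}_\tau\varphi(x,p)$ be the initial value of the solution on $[0,\tau]$ with terminal condition $\varphi(X_\tau,P_\tau)$. We write $S$ for $S^{h,n}$ when no confusion can arise. By stability, $S_\tau$ is continuous under pointwise convergence with a common polynomial bound.

Picard iteration provides versions of $X$ and $Y$ which are jointly measurable in $(x,p,\omega)$. The pair $(X_s,P_s)$ is independent of the later increments of the noise, so it can be substituted for $(x,p)$ in the equations started at time $s$. Uniqueness then gives the Markov property, which needs no continuity in $p$ (compare \cite[Theorem 4.1]{EPQ}):
\begin{equation}\label{Markov}
Y_s=(S_{\tau-s}\varphi)(X_s,P_s)\ \text{ a.s.},\qquad S_{\tau+\tau'}=S_\tau S_{\tau'}.
\end{equation}
We define
\[
v_n(t)=S^{h,n}_{T-t}\,g,\qquad t\le T.
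\]
By Lemma \ref{L:lin}, $v_n$ is nondecreasing in $n$. A function $u(t,x,p)$ is called \emph{$S$-superharmonic} if $S_\tau u(t+\tau)\le u(t)$ whenever $t\le t+\tau\le T$.

We shall also use piecewise constant controls. Write $S^a$ for $S^{h,0}$ with $h\equiv a$. It preserves functions of $x$ alone. For finite $A'\subset A$ put $S^{A'}_\tau\varphi=\max_{a\in A'}S^a_\tau\varphi$. Let $\Pc_\tau$ be the set of compositions $S^{A_1}_{\tau_1}\cdots S^{A_j}_{\tau_j}$ with $\tau_1+\dots+\tau_j=\tau$, and define the Nisio envelope
\[
\bar v(t)=\sup_{\Pi\in\Pc_{T-t}}\Pi g.
\]
Refining the partition or enlarging the sets $A_i$ increases $\Pi g$. So this family is directed upwards.

\subsection{Estimates uniform in the penalty}

Put $d_\eps(x)=|x|^2/\eps+\eps$.

\begin{Lemma}\label{L:S}
Let $\Pi=S^{h,n}_\tau$ or $\Pi\in\Pc_\tau$, and let $\chi\in\Wc_k$.
\begin{itemize}
\item[\rm(i)] If $\varphi\le\varphi'+\chi$, then $\Pi\varphi\le\Pi\varphi'+e^{\Lambda_k\tau}\chi$.
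\item[\rm(ii)] If $\phi\in C^{1,2}_{pol}$ and $\pm H^a[\phi]\le\chi$ on $[t,t+\tau)\times\R^d$ for all $a$, then $\pm(\Pi\phi(t+\tau)-\phi(t))\le\tau e^{\Lambda_k\tau}\chi$.
\item[\rm(iii)] Changing $f$ and $g$ by at most $\eta$ changes $\Pi g$ by at most $(1+\tau)e^{L\tau}\eta$.
\item[\rm(iv)] Let the data be Lipschitz. There is $C_*\ge2L^5$, depending only on $L$, with the following property. If $\eps>0$, $|x_0|\le2\eps$, $\theta\ge1/2$, and
\[
\varphi(x,p)\le\varphi'(x',p)+\theta\,d_\eps(x+x_0-x')\qquad\text{for all }x,x',p,
\]
then the same inequality holds for $\Pi\varphi$ and $\Pi\varphi'$, with $\theta e^{C_*\tau}$ in place of $\theta$.
\end{itemize}
\end{Lemma}
\pf These bounds are stable under maxima and compositions, so we may take $\Pi=S^{h,n}_\tau$. The process $c(s)\chi(X_s)$ has no $dB$ part. Adding it to $Y$ therefore leaves $n|V|$ unchanged, and by \eqref{weight} it increases $dK$ by at least $-(c'+\Lambda_kc)\chi(X_s)ds$. The symmetric statement holds when it is subtracted. Now (i)--(iii) follow from Lemma \ref{L:lin}, with $c(s)$ a linear combination of $e^{\Lambda_k(\tau-s)}$ and $(\tau-s)e^{\Lambda_k(\tau-s)}$.

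For (iv), let $X$ and $X'$ start from $x$ and $x'$, with the same $P$. Let $Y'$ be the solution along $X'$ with terminal condition $\varphi'(X'_\tau,P_\tau)$. Put $\Delta=X+x_0-X'$, so that $|X-X'|\le|\Delta|+2\eps\le3d_\eps(\Delta)$. By (HFC), the drift of $d_\eps(\Delta)$ and its $dW$ integrand are bounded by $Cd_\eps(\Delta)$, and its jump integrand by $C(1\wedge|e|)d_\eps(\Delta)$. It has no $dB$ part. Thus adding $\theta e^{C_*(\tau-s)}d_\eps(\Delta_s)$ to $Y'$, and replacing $X'$ by $X$ in the generator, produces errors of at most $C\theta e^{C_*(\tau-s)}d_\eps(\Delta_s)$, with $C$ depending only on $L$. For $C_*\ge C$ the derivative of the exponential absorbs them, so the sum is a supersolution along $X$. Apply Lemma \ref{L:lin}.\ep

Let $\Rc$ be the class of continuous functions $u$ on $(-\infty,T]\times\R^d\times\R^q$ such that, on bounded time intervals,
\begin{equation}\label{classR}
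|u(t,x,p)|\le C\jb x,\qquad|u(t,x,p)-u(t',x',p)|\le C\big(|x-x'|+\jb x|t-t'|^{1/2}\big).
\end{equation}

\begin{Lemma}\label{L:reg}
Let the data be Lipschitz. Then $v_n$ and $\bar v$ belong to $\Rc$, with constants independent of $n$ and $h$. The function $\bar v$ is $S^a$-superharmonic for every $a\in A$. Moreover, for $0<\tau\le1$,
\begin{equation}\label{mean}
-C\jb x\sqrt\tau\ \le\ v_n(t,x,p)-\E\,v_n(t,x,p+B_\tau)\ \le\ C_n\jb x\sqrt\tau.
\end{equation}
\end{Lemma}
\pf Let $\Pi$ be as in Lemma \ref{L:S}. Part (iv) of that lemma, with $x_0=0$, $\theta=L/2$ and $\eps=|x-x'|$, shows that $\Pi g$ is $Le^{C_*\tau}$-Lipschitz in $x$. A mollification $\phi$ of $g$ at scale $\delta>0$ satisfies $|\phi-g|\le L\delta$ and $|H^a[\phi]|\le C(\delta+\jb x^2/\delta)$. Parts (i) and (ii) give $|\Pi g-g|\le C(\delta+\tau\jb x^2/\delta)$. Optimizing in $\delta$, we get $|\Pi g-g|\le C\jb x\sqrt\tau$. By (i) again, $|\Pi'\Pi g-\Pi'g|\le C\jb x\sqrt\tau$ for any other such operator $\Pi'$. This proves \eqref{classR} for $v_n$, by \eqref{Markov}, and for $\bar v$, by directedness.

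Being the supremum of a directed equi-Lipschitz family, $\bar v(t+\tau)$ is the pointwise limit of an increasing sequence $\Pi_ig$. Since $S^a_\tau\Pi_ig\le\bar v(t)$, the function $\bar v$ is $S^a$-superharmonic.

By the Cauchy-Schwarz inequality and the $L^2$ bounds,
\[
\big|S^{h,n}_\tau\varphi(x,p)-\E\varphi(X_\tau,P_\tau)\big|\le C_n\jb x\sqrt\tau\qquad\text{when }|\varphi|\le C\jb x.
\]
Apply this to $v_n(t-\tau)=S^{h,n}_\tau v_n(t)\ge S^{h,0}_\tau v_n(t)$, once with $n$ and once with $0$. Together with \eqref{classR} and \eqref{moments}, this gives \eqref{mean}. Finally, $\E\,v_n(t,x,p+B_\tau)$ is continuous in $(t,x,p)$, so letting $\tau\to0$ in \eqref{mean} shows that $v_n$ is continuous.\ep

By \eqref{lipapprox} and Lemma \ref{L:S}(iii), for general data $v_n$ is still continuous, and $|v_n|\le C\jb x$.

\section{Nonlinear Feynman-Kac formula}\label{S:FK}

\begin{Definition}
An upper semicontinuous function $u$ of polynomial growth on $[0,T]\times\R^d$ is a \textbf{viscosity subsolution} to \eqref{HJB} if $u(T)\le g$, and $\sup_aH^a[\varphi](t,x)\ge0$ whenever $\varphi\in C^{1,2}$, $\varphi\ge u$, $\varphi(t,x)=u(t,x)$ and $t<T$. A \textbf{viscosity supersolution} is lower semicontinuous, of polynomial growth, and satisfies this condition with the inequalities for $u(T)$, $\sup_aH^a[\varphi]$ and $\varphi$ reversed. A \textbf{viscosity solution} is both.
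\end{Definition}

For a control $I$ on $[t,T]$, let $J(t,x,I)$ be the initial value of the solution to \eqref{pen} with $n=0$ and terminal condition $g(X_T)$. Controls may observe the jumps as well as $W$. When $f=f(x,a)$,
\[
J(t,x,I)=\E\Big[\int_t^Tf(X_s,I_s)ds+g(X_T)\Big].
\]

\begin{Theorem}\label{T:main}
Assume {\rm(HFC)}, {\rm(HBC)}, and choose $h$ satisfying {\rm(H$h$)}.
\begin{itemize}
\item[\rm(i)] The functions $v_n(t,x,p)$ increase, locally uniformly, to a continuous function $v(t,x)$ of linear growth which does not depend on $p$.
\item[\rm(ii)] For every $(t,x,p)$, the BSDE \eqref{BSDE}--\eqref{constraint} has a unique minimal solution. Its component $K$ is continuous, and
\[
Y_s=v(s,X_s),\qquad U_s(e)=v\big(s,X_{s-}+\beta(X_{s-},I_s,e)\big)-v(s,X_{s-}).
\]
It is the strong limit of the penalized solutions, in $\mathbf S^2$ for $Y,K$ and in $L^2$ for $Z,V,U$.
\item[\rm(iii)] The function $v$ is the unique viscosity solution to \eqref{HJB}. Every viscosity subsolution lies below $v$, and every viscosity supersolution lies above $v$.
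\item[\rm(iv)] $v(t,x)=\sup_IJ(t,x,I)$, where $I$ ranges over all controls.
\end{itemize}
For an arbitrary measurable $h$, all this holds with $A_h$ in place of $A$.
\end{Theorem}

The last assertion follows from the others and Lemma \ref{L:h}(iii), because changing $h$ on a null set affects neither $X$ nor the BSDEs.

\begin{Remark}
{\rm Under the assumptions of \cite{CC}, $h$ is continuous and onto, and $a\mapsto H^a[\phi](t,x)$ is continuous. So (H$h$) holds. In \cite{CC} the measure $\pi$ is constructed as a marked point process. When $\lambda$ is bounded, that process does not explode, and $(W,B,\pi)$ has the same law as here. By \eqref{Markov} and \eqref{Un} below, our penalized solutions are adapted to the filtration of $(W,B,\pi)$. So our $v_n$ and $v$ are those of \cite{CC}.\ep}
\end{Remark}

\subsection{Regularization of superharmonic functions}

In this subsection the data are Lipschitz. Fix $\eps\in(0,1]$ and put
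\[
\theta(t)=e^{C_*(T-t)},\qquad\kappa(t)=\eps^{-1}e^{-L(T-t)}.
\]
On the set $\Xi=[0,1]\times\{|\xi'|\le1\}$ of points $\xi=(\xi_0,\xi')$, consider the probability density $\varpi(\xi)=6\xi_0(1-\xi_0)\varpi_0(\xi')$. Here $\varpi_0$ is a smooth probability density supported in the open unit ball of $\R^d$. For $u\in\Rc$ write $u_\xi(t,x,p)=u(t-\eps^2\xi_0,x+\eps\xi',p)$, and define
\begin{align*}
\Qs u(t,x,p)&=\inf_{x'}\big[u(t,x',p)+\theta(t)d_\eps(x-x')\big],\\
\Ms u(t,x,p)&=-\frac1{\kappa(t)}\log\int_\Xi e^{-\kappa(t)u_\xi(t,x,p)}\varpi(\xi)d\xi+C_*\eps\,\theta(t).
\end{align*}
These operators do not depend on $h$ or $n$, and do not act on the variable $p$.

\begin{Proposition}\label{P:M}
Let $u,u'\in\Rc$. The constants below may depend on their constants in \eqref{classR}.
\begin{itemize}
\item[\rm(i)] $\Qs u$ and $\Ms u$ belong to $\Rc$, uniformly in $\eps$, and $|\Qs u-u|+|\Ms u-u|\le C\eps\jb x$.
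\item[\rm(ii)] If $u$ is $S^{h,n}$-superharmonic, so are $\Ms\Qs u$ and $\Ms\Ms\Qs u$.
\item[\rm(iii)] The derivatives $\partial_t\Ms u$ and $D_x^j\Ms u$ exist and are continuous in $(t,x,p)$, and
\[
|\partial_t\Ms u|\le C\jb x^4\eps^{-1},\qquad|D_x^j\Ms u|\le C\eps^{1-j}\quad(1\le j\le4).
\]
\item[\rm(iv)] With $|\phi|_*=|\phi|+|\partial_t\phi|+|D_x\phi|+|D_x^2\phi|$, we have, pointwise,
\[
|\Ms u-\Ms u'|_*\le C\jb x^8\eps^{-2}\int_\Xi|u_\xi-u'_\xi|\,d\xi.
\]
\end{itemize}
\end{Proposition}
The proof is given in the appendices.

\subsection{Independence of the initial point of the randomization}

\begin{Lemma}\label{L:pde}
Let the data be Lipschitz, let $u\in\Rc$, and suppose that $w=\Ms u$ is $S^{h,n}$-superharmonic. Fix $t<T$ and $x$, and put $R(p)=H^{h(p)}[w(\cdot,\cdot,p)](t,x)$. Then $|R|\le C\jb x^4/\eps$ and, for every $\mu\in\R^q$ with $|\mu|\le n$,
\begin{equation}\label{pde}
\tfrac12\Delta_pw(t,x,\cdot)+\mu\cdot D_pw(t,x,\cdot)+R\le0\qquad\text{in the sense of distributions on }\R^q.
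\end{equation}
In particular, if $u$ does not depend on $p$, then $H^{h(p)}[w](t,x)\le0$ for almost every $p$.
\end{Lemma}
\pf The bound on $R$ follows from Proposition \ref{P:M}. Let $\Tc_r\varphi(p)=\E\varphi(p+\mu r+B_r)$. For $0<\delta\le\tau\le T-t$ and $s\in[0,\tau]$, write $w^s=\Tc_{\tau-s+\delta}w$, the operator acting on $p$. It\^o's formula applies to $w^s(t+s,X_s,P_s)$. The term $\frac12\Delta_pw^s$ cancels, and the remainder is
\[
dK_s=\big(\mu\cdot V_s-n|V_s|-\tilde R_s\big)ds\le-\tilde R_s\,ds,\qquad\tilde R_s=H^{I_s}\big[w^s(\cdot,\cdot,P_s)\big](t+s,X_s).
\]
By Lemma \ref{L:lin},
\[
S_\tau\big[\Tc_\delta w(t+\tau)\big](x,p)\ge\Tc_{\tau+\delta}w(t,x,p)+\E\int_0^\tau\Gamma_s\tilde R_s\,ds.
\]
Let $\tau\to0$, with $\eps$ and $n$ fixed. By Proposition \ref{P:M}(iii), both $w^s(\cdot,\cdot,P_s)$ and $w(\cdot,\cdot,P_s)$ tend in probability to $w(\cdot,\cdot,p)$ in the topology of $C^{1,2}$. Also $(t+s,X_s)$ tends to $(t,x)$. Lemma \ref{L:h}(i), \eqref{moments} and the bound on $\Gamma$ then give $\E|\Gamma_s\tilde R_s-R(P_s)|\to0$, uniformly in $s,\delta\le\tau$ and in $p$ in compact sets. Sending $\delta$ to $0$ and using superharmonicity, we obtain
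\[
w(t,x,p)-\Tc_\tau w(t,x,p)\ge\int_0^\tau\E R(p+B_s)ds+o(\tau),
\]
locally uniformly in $p$. Multiply by a nonnegative test function of $p$, integrate, divide by $\tau$ and let $\tau\to0$.\ep

For $n\ge1$, let $\zeta=\zeta_n$ be a random vector in $\R^q$ with density $\psi_n$ proportional to $e^{-n|p|}$. Then $|D\psi_n|=n\psi_n$ a.e. and $\E|\zeta|=q/n$.

\begin{Lemma}\label{L:avg}
In the setting of Lemma \ref{L:pde}, with $n\ge1$, we have for every $p$
\begin{equation}\label{avg}
\E R(p+\zeta)\le0,\qquad\E\big|w(t,x,p+\zeta)-\E w(t,x,\zeta)\big|\le C\jb x^4\,\frac{1+|p|}{n\eps}.
\end{equation}
\end{Lemma}
\pf We omit $(t,x)$. Mollify \eqref{pde} in $p$. The mollified functions $\tilde w,\tilde R$ satisfy it pointwise for every $\mu$, so that $\frac12\Delta\tilde w+n|D\tilde w|+\tilde R\le0$. Integrating against $\psi_n(\cdot-p)$, and by parts in the first term, we get
\[
\frac n2\,\E|D\tilde w(p+\zeta)|+\E\tilde R(p+\zeta)\le0\qquad\text{for every }p.
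\]
Integrate the resulting gradient bound along a segment and remove the mollification. This gives $\E R(p+\zeta)\le0$ and
\[
\E|w(p+p'+\zeta)-w(p+\zeta)|\le2\|R\|_\infty|p'|/n\qquad\text{for all }p,p'.
\]
Let $\zeta'$ be an independent copy of $\zeta$. Conditioning on $\zeta'$ in the first term below and on $\zeta$ in the second, we find
\[
\E|w(p+\zeta)-w(\zeta'+\zeta)|+\E|w(\zeta+\zeta')-w(\zeta')|\le2\|R\|_\infty(|p|+2q/n)/n.
\]
The second estimate in \eqref{avg} follows.\ep

\noindent\textbf{Proof of Theorem \ref{T:main}(i).} First let the data be Lipschitz, and put $c_n(t,x)=\E v_n(t,x,\zeta_n)$. Apply Lemma \ref{L:avg} to $w=\Ms\Qs v_n$ with $\eps=n^{-1/2}$. Since $|w-v_n|\le C\eps\jb x$,
\begin{equation}\label{L1}
\E|v_n(t,x,p+\zeta_n)-c_n(t,x)|\le C\jb x^4(1+|p|)n^{-1/2}.
\end{equation}
This is trivial for $t=T$. The density of $B_{1/n^2}$ is at most $C\psi_n$. So the lower bound in \eqref{mean}, with $\tau=n^{-2}$, yields
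\begin{equation}\label{pointwise}
v_n(t,x,p)\ge c_n(t,x)-C\jb x^4(1+|p|)n^{-1/2}.
\end{equation}
Thus $\lim_nv_n(t,x,p)\ge\limsup_nc_n(t,x)$. On the other hand, for fixed $k$, the continuity of $v_k$, monotonicity and \eqref{L1} give
\[
v_k(t,x,p)=\lim_n\E v_k(t,x,p+\zeta_n)\le\liminf_n\E v_n(t,x,p+\zeta_n)=\liminf_nc_n(t,x).
\]
Hence $v=\lim_nv_n$ does not depend on $p$, and it belongs to $\Rc$. For general data, \eqref{lipapprox} and Lemma \ref{L:S}(iii) show that $v$ is a uniform limit of such functions. The convergence of $v_n$ is locally uniform by Dini's theorem.\ep

\subsection{Viscosity properties and the control problem}

Let $\Phi$ be the set of classical supersolutions, that is, of $\phi\in C^{1,2}_{pol}$ such that $\phi(T)\ge g$ and $H^a[\phi]\le0$ on $[0,T)\times\R^d$ for all $a\in A$.

\begin{Proposition}\label{P:inf}
Under {\rm(H$h$)}, $v=\bar v=\inf_{\phi\in\Phi}\phi$ on $[0,T]\times\R^d$.
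\end{Proposition}
\pf By Lemma \ref{L:S}(i)--(ii), $v$ and $\bar v$ lie below every $\phi\in\Phi$.

Conversely, first let the data be Lipschitz. Letting $n\to\infty$ in $S^{h,0}_\tau v_n(t+\tau)\le v_n(t)$ shows that $v$ is $S^{h,0}$-superharmonic. By Proposition \ref{P:M} and Lemma \ref{L:pde}, the function $w=\Ms\Qs v$ satisfies $\esssup_pH^{h(p)}[w]\le0$. Likewise, $\bar w=\Ms\Qs\bar v$ satisfies $H^a[\bar w]\le0$ for every $a$, by Lemma \ref{L:reg} and by Lemma \ref{L:pde} with $h\equiv a$. Add $C\eps e^{\Lambda_1(T-t)}\jb x$ to both functions so that they dominate $g$ at time $T$. By \eqref{barrier} and (H$h$) they then belong to $\Phi$, and they tend to $v$ and $\bar v$ as $\eps\to0$.

In general, perform this construction for the Lipschitz data $f_\delta+\rho(\delta)\ge f$ and $g_\delta+\rho(\delta)\ge g$. The differential inequalities obtained imply those for $f$, to which (H$h$) applies. By Lemma \ref{L:S}(iii), the functions $v$ and $\bar v$ have changed by at most $C\rho(\delta)$.\ep

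\noindent\textbf{Proof of Theorem \ref{T:main}(iv).} By Lemma \ref{L:lin}, $J(t,x,I)\le\phi(t,x)$ for every control $I$ and every $\phi\in\Phi$. Conversely, let $\Pi=S^{A_1}_{\tau_1}\cdots S^{A_j}_{\tau_j}\in\Pc_{T-t}$. At the start of the $i$-th interval, select the first element of $A_i$ attaining the maximum at the current state, and keep it during that interval. By \eqref{Markov} and backward induction, this control has reward $\Pi g(x)$. Thus $\bar v\le\sup_IJ\le\inf_\Phi\phi$, and Proposition \ref{P:inf} concludes.\ep

\noindent\textbf{Proof of Theorem \ref{T:main}(iii).} \emph{Step 1. Subsolutions lie below $v$.} Let $u$ be a viscosity subsolution and $\phi\in\Phi$. Put $\chi=e^{(\Lambda_k+1)(T-t)}\jb x^k$, with $k$ larger than the orders of growth of $u$ and $\phi$. If $\eta=\sup(u-\phi)/\chi$ were positive, it would be attained at some time $t<T$. Then $\phi+\eta\chi$ would touch $u$ from above, while $H^a[\phi+\eta\chi]\le-\eta$ for all $a$ by \eqref{barrier}. This is impossible. So $u\le\phi$, and $u\le v$ by Proposition \ref{P:inf}.

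\smallskip\emph{Step 2. Supersolutions lie above $v$.} Let $u$ be a viscosity supersolution. It is also one for the data $(f_\delta,g_\delta)$. By Lemma \ref{L:S}(iii) and Proposition \ref{P:inf}, it is therefore enough to prove $u\ge\bar v$ for Lipschitz data. By induction on the number of intervals, this reduces to the following claim: if $\varphi$ is Lipschitz and $\varphi\le u(t_1)$, then $S^a_{t_1-t}\varphi\le u(t)$ for $0\le t\le t_1$ and $a\in A$.

The function $-S^a_{t_1-t}\varphi$ is superharmonic for the generator $-f(x,a,-y,-z,-\ell)$, which also satisfies (HBC). Apply Lemma \ref{L:reg}, Proposition \ref{P:M} and Lemma \ref{L:pde} to it, with horizon $t_1$, and correct the terminal value by \eqref{barrier}. We obtain $\phi\in C^{1,2}_{pol}$ with
\[
H^a[\phi]\ge0,\qquad\phi(t_1)\le\varphi,\qquad|\phi(t)-S^a_{t_1-t}\varphi|\le C\eps\jb x.
\]
The argument of Step 1, with signs reversed, gives $\phi\le u$ on $[0,t_1]\times\R^d$. Here a test function touching $u$ before time $t_1$ is extended to $[0,T]$ by interpolating it, near $t_1$, with a large negative multiple of $\jb x^k$. Letting $\eps\to0$ proves the claim.

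\smallskip\emph{Step 3. $v$ is a viscosity solution.} Let $\varphi$ touch $v$ at $(t,x)$, with $t<T$. The jumps are locally bounded. So we may replace $\varphi$ by $\pm C\jb{\cdot}$ outside a large ball and assume $\varphi\in C^{1,2}_{pol}$.

Suppose $\varphi\le v$. For $\phi\in\Phi$, Lemma \ref{L:S} gives $S^a_\tau\varphi(t+\tau)\le S^a_\tau\phi(t+\tau)\le\phi(t)$. Hence $S^a_\tau\varphi(t+\tau)(x)\le v(t,x)=\varphi(t,x)$. By Lemma \ref{L:lin} this means $\E\int_0^\tau\Gamma_sH^a[\varphi](t+s,X_s)ds\le0$. Dividing by $\tau$ and letting $\tau\to0$, we get $H^a[\varphi](t,x)\le0$ for every $a$.

Suppose $\varphi\ge v$ and, for a contradiction, $\sup_aH^a[\varphi](t,x)<0$. By Lemma \ref{L:h}(i), this inequality survives if we add to $\varphi$ a small positive multiple of $|\cdot-t|^2+|\cdot-x|^2$. By the same lemma there are then $c>0$ and a bounded neighbourhood $O$ of $(t,x)$, away from time $T$, such that $H^a[\varphi-c]\le0$ in $O$ for all $a$, and $\varphi-c\ge v$ outside $O$. The penalized solution is $v_n(s,X_s,P_s)$, by \eqref{Markov} and continuity. It lies below $(\varphi-c)(s,X_s)$ at the exit time from $O$. Lemma \ref{L:lin} yields $v_n(t,x,p)\le v(t,x)-c$ for all $n$, which contradicts (i).\ep

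\subsection{The minimal solution}

\noindent\textbf{Proof of Theorem \ref{T:main}(ii).} Let $(Y^n,Z^n,V^n,\hat U^n)$ be the penalized solution on $[t,T]$, and put $K^n_s=n\int_t^s|V^n_r|dr$. We have $Y^n_s=v_n(s,X_s,P_s)$. Comparing the jumps of the two sides at the atoms of $N$ shows that, almost everywhere, $\hat U^n_s=U^n_s(\es(I_s,\cdot))$, where
\begin{equation}\label{Un}
U^n_s(e)=v_n\big(s,X_{s-}+\beta(X_{s-},I_s,e),P_s\big)-v_n(s,X_{s-},P_s).
\end{equation}
Thus $(Y^n,Z^n,V^n,U^n,K^n)$ satisfies \eqref{BSDE}. By (i) and dominated convergence, $Y^n$ converges in $\mathbf S^2$ to $Y=v(\cdot,X)$.

Write $\Theta^n=(Z^n,V^n,U^n)$ and let $\|\cdot\|$ denote $L^2$ norms. It\^o's formula for $|Y^n|^2$ gives $\|\Theta^n\|^2\le C'(1+\|K^n_T\|)$, and the equation gives $\|K^n_T\|\le C'(1+\|\Theta^n\|)$, with $C'$ independent of $n$. So both norms are bounded. It\^o's formula for $|Y^n-Y^k|^2$ then gives
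\begin{equation}\label{Cauchy}
\|\Theta^n-\Theta^k\|^2\le C\|Y^n-Y^k\|_{\mathbf S^2}\big(\|Y^n-Y^k\|_{\mathbf S^2}+\|K^n_T+K^k_T\|\big)\longrightarrow0.
\end{equation}
Hence $\Theta^n$ converges to some $(Z,V,U)$. By the equation, $K^n$ converges in $\mathbf S^2$ to a continuous nondecreasing process $K$, and the limits satisfy \eqref{BSDE}. Since $\E\int_t^T|V^n_s|ds=\E K^n_T/n\to0$, we have $V=0$. The formula for $U$ follows from \eqref{Un}.

Any other solution to \eqref{BSDE}--\eqref{constraint} is a supersolution to \eqref{pen} for every $n$. By Lemma \ref{L:lin} it dominates $Y^n$, hence $Y$. So $Y$ is minimal. The other components are determined by the canonical decomposition of the special semimartingale $Y$.\ep

\section{The optimal rate of the penalization}\label{S:rate}

For a rate we use a quantitative form of (H$h$).

\medskip\noindent{\bf (HR)}\quad For every $a\in A$ there is $p_a\in\R^q$, with $|p_a|\le L$, such that for almost every $p$
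\begin{gather*}
|f(x,h(p),y,z,\ell)-f(x,a,y,z,\ell)|\le\rho(|p-p_a|)+L|p-p_a|\big(|y|+|z|+|\ell|\big),\\
|\sigma(x,h(p))-\sigma(x,a)|+|(\Lc^{h(p)}-\Lc^a)\phi(x)|+|(\Bc^{h(p)}-\Bc^a)\phi(x)|\le L\jb x^4|p-p_a|,
\end{gather*}
for all $x,y,z,\ell$ and all $\phi\in C^4(\R^d)$ with $|D^j\phi|\le1$ for $1\le j\le4$.

\medskip\noindent By density and Lemma \ref{L:h}(i), (HR) implies (H$h$).

\begin{Remark}
{\rm Under the assumptions of \cite{CC}, (HR) holds, after multiplying $L$ and $\rho$ by a constant, whenever $(1\wedge|e|^2)\lambda(a,de)$ is Lipschitz in $a$ in total variation. But (HR) only tests $\lambda$ against $C^4$ functions, so it also allows singular families. For instance, take $d=q=1$, $A=E=(0,1]$, $b=\sigma=\gamma=0$, $\beta=e$, $h(p)=|p|\wedge1$ for $p\ne0$, and $\lambda(a,\cdot)=a^{-2}\delta_a$. Then $\Lc^a\phi(x)=\int_0^1(1-r)\phi''(x+ra)dr$, and the second inequality in (HR) holds. These measures are mutually singular, and their small jumps are not uniformly negligible.\ep}
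\end{Remark}

\subsection{The upper bound}

\begin{Theorem}\label{T:rate}
Assume {\rm(HFC)}, {\rm(HBC)} and {\rm(HR)}. There is $C$, depending only on $L,\rho(1),T,d,q$, such that for all $n\ge1$ and $(t,x,p)\in[0,T]\times\R^d\times\R^q$,
\[
0\le v(t,x)-v_n(t,x,p)\le C\jb x^{14}(1+|p|)\,\rho\big(n^{-1/4}\big).
\]
\end{Theorem}

We have not tried to optimize the power of $\jb x$. By \eqref{Cauchy}, the squared $L^2$ errors on $Z$, $V$ and $U$ are also $O(\rho(n^{-1/4}))$.

\medskip\pf Fix $n$ and put $\eps=n^{-1/4}$.

\smallskip\emph{Step 1. Reduction to Lipschitz data.} Replacing $(f,g)$ by $(f_\eps,g_\eps)$ changes $v$ and $v_n$ by at most $C\rho(\eps)$, and preserves the inequalities in (HR). The penalty is positively homogeneous. So dividing the equation by $L_\eps=\rho(\eps)/\eps\ge\rho(1)/2$ amounts to using the data
\[
L_\eps^{-1}f_\eps(x,a,L_\eps y,L_\eps z,L_\eps\ell),\qquad L_\eps^{-1}g_\eps.
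\]
They are Lipschitz with constants independent of $n$. By \eqref{mod}, they satisfy (HR) with $\rho(|p-p_a|)$ replaced by $\eps+|p-p_a|$. It suffices to show that for such data
\begin{equation}\label{goal}
v-v_n\le C\jb x^{14}(1+|p|)\,\eps.
\end{equation}

\emph{Step 2. An approximate classical supersolution.} Define
\[
w_1=\Ms\Qs v_n,\qquad w_2=\Ms w_1,\qquad\bar w(t,x)=\E w_1(t,x,\zeta),\qquad\phi=\Ms\bar w.
\]
By Proposition \ref{P:M}, $w_1$ and $w_2$ are $S^{h,n}$-superharmonic. Moreover $\phi\in C^{1,2}_{pol}$ does not depend on $p$, and $|\phi-c_n|\le C\eps\jb x$, with $c_n$ as in \eqref{L1}. We claim that
\begin{equation}\label{claim}
H^a[\phi](t,x)\le C\eps\jb x^{14}\qquad\text{for all }a\in A,\ t<T,\ x\in\R^d.
\end{equation}
Fix $a$ and write $\hat w=w_2(\cdot,\cdot,p_a+\zeta)$. The first inequality in \eqref{avg}, applied to $w_2$, says that
\[
\E\,H^{h(p_a+\zeta)}[\hat w](t,x)\le0.
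\]
We have $|D_x\hat w|\le C$ and $|D_x^j\hat w|\le C\eps^{-3}$ for $1\le j\le4$. So (HR) gives
\[
\E\big|H^{h(p_a+\zeta)}[\hat w]-H^a[\hat w]\big|(t,x)\le\eps+C\jb x^4\eps^{-3}\,\E|\zeta|\le C\eps\jb x^4.
\]
Next, by Proposition \ref{P:M}(iv) and the second inequality in \eqref{avg}, applied to $w_1$, we have at every point $x'$
\[
\E|\hat w-\phi|_*(t,x')\le C\jb{x'}^8\eps^{-2}\cdot\frac{\jb{x'}^4}{n\eps}=C\eps\jb{x'}^{12}.
\]
By the Taylor formulas in the proof of Lemma \ref{L:h},
\[
\big|H^a[\hat w]-H^a[\phi]\big|(t,x)\le C\jb x^2\int|\hat w-\phi|_*(t,x')\,m(dx'),
\]
where $m$ is a measure of mass at most $C$, carried by $\{\jb{x'}\le C\jb x\}$. This measure depends on $(x,a)$ but not on $\zeta$, which is why we first froze the control at $a$. Taking expectations and combining the last four displays proves \eqref{claim}.

\smallskip\emph{Step 3. Conclusion.} Since $c_n(T)=g$, we have $g\le\phi(T)+C\eps\jb x$. By \eqref{claim} and Lemma \ref{L:S}(i)--(ii), $v_k\le\phi+C\eps\jb x^{14}$ for every $k$. Hence $v\le c_n+C\eps\jb x^{14}$, and \eqref{pointwise} gives \eqref{goal}.\ep

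\subsection{The lower bound}

\begin{Theorem}\label{T:sharp}
Let $\rho$ be any modulus, $T=1$, $d=5$ and $A=[-1,1]$. Let $h\in C^2(\R^q;A)$ be onto, with bounded first and second derivatives. There are data satisfying {\rm(HFC)}, {\rm(HBC)} and {\rm(HR)} with this modulus, with $\lambda=0$ and $f=f(x,a)$, and a constant $c>0$ such that
\[
\sup_{|x|\le1}\big(v(0,x)-v_n(0,x,p)\big)\ge c\,\rho\big(n^{-1/4}\big)\qquad\text{for all }n\ge1,\ p\in\R^q.
\]
\end{Theorem}

In the example, a reward $\rho(\delta)$ is collected by switching about $\delta^{-2}$ times between $a=-1$ and $a=1$. Each passage through the intermediate controls takes time at least of order $1/n$, and adds noise to another coordinate. The total noise has size $(n\delta^2)^{-1/2}$, which exceeds $\delta$ when $\delta<n^{-1/4}$.

\medskip\pf \emph{Step 1. The data.} Write $x=(x_1,x',x_5)\in\R\times\R^3\times\R$. For $\delta\in\{2^{-j}:j\ge0\}$ put $\Psi(x_1,\delta)=\rho(\delta)\cos(x_1/\delta)$. On this set $\Psi$ has modulus $4\rho$. For equal values of $\delta$ this follows from \eqref{mod}. For $\delta'\le\delta/2$ it follows from $2\rho(\delta)\le4\rho(\delta-\delta')$. By McShane's formula and truncation, $\Psi$ extends to a bounded function on $\R^2$ with modulus $4\rho$.

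Let $k_0(a)=\frac{15}8\int_0^a(1-r^2)^2dr$, so that $|k_0|\le1$ on $A$ and $k_0(\pm1)=\pm1$. Take $b=0$ and
\[
\sigma=\mathrm{diag}\big(1,\,1-a^2,\,1-a^2,\,1-a^2,\,0\big),\qquad f=k_0(a)\Psi(x_1,x_5),\qquad g=-2\rho(|x'|).
\]
The map $h$ is Lipschitz and takes all its values on a segment. So the assumptions hold with a multiple of $\rho$. Multiplying $f$ and $g$ by a small constant, which only changes $c$, gives the modulus $\rho$ itself.

Start from $x=(0,0,\delta)$, with $\delta=2^{-j}$. The control $I_s=\pm1$, chosen with the sign of $\cos(W^1_s/\delta)$, keeps $X'=0$. By Theorem \ref{T:main}(iv),
\begin{equation}\label{vlow}
v(0,x)\ge\rho(\delta)\int_0^1\E\cos^2(W^1_s/\delta)\,ds\ge\rho(\delta)/2.
\end{equation}

\emph{Step 2. The penalized value.} Put $\mu=nV^n/|V^n|$, with $0/0=0$. By Girsanov's theorem there is a probability $\Q$ under which $(W,B-\int\mu\,ds)$ is a Brownian motion. With $k=k_0\circ h$,
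\begin{equation}\label{vn}
v_n(0,x,p)=\E^\Q\Big[\rho(\delta)\int_0^1k(P_s)\cos(W^1_s/\delta)ds-2\rho(|X'_1|)\Big].
\end{equation}
Let $\vartheta=\inf\{s:|X'_s|\ge2\delta\}\wedge1$. The process $X'$ is a time-changed Brownian motion in $\R^3$, so $\delta/(|X'|\vee\delta)$ is a supermartingale. On $\{\vartheta<1\}$ it equals $1/2$ at time $\vartheta$. Thus, on this event, $|X'_1|>\delta$ with conditional probability at least $1/2$, and
\[
\E^\Q\big[2\rho(|X'_1|)\big]\ge\rho(\delta)\,\Q(\vartheta<1).
\]
This cancels the running reward in \eqref{vn} collected after time $\vartheta$.

For the reward before $\vartheta$, note that $|Dk|\le C_h(1-h^2)^2$ and $|\Delta k|\le C_h$, where $C_h$ denotes constants depending only on $h$. Also
\[
3\,\E^\Q\int_0^\vartheta(1-I_s^2)^2ds=\E^\Q|X'_\vartheta|^2\le4\delta^2.
\]
It\^o's formula for $2\delta^2k(P_s)\cos(W^1_s/\delta)$ therefore gives
\[
\E^\Q\int_0^\vartheta k(P_s)\cos(W^1_s/\delta)ds\le4\delta^2+2\delta^2\,\E^\Q\int_0^\vartheta\big(n|Dk|+\tfrac12|\Delta k|\big)(P_s)ds\le C_h(\delta^2+n\delta^4).
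\]
Hence $v_n(0,x,p)\le C_h\rho(\delta)(\delta^2+n\delta^4)$.

Choose $c_0\in(0,1]$ with $C_h(c_0^2+c_0^4)\le1/4$, and a dyadic $\delta$ in $(\frac12c_0n^{-1/4},c_0n^{-1/4}]$. By \eqref{vlow} and \eqref{mod},
\[
v(0,x)-v_n(0,x,p)\ge\frac{\rho(\delta)}4\ge\frac{\rho(n^{-1/4})}{4(1+2/c_0)},
\]
as required.\ep

\appendix
\section*{Appendices}

\section{Soft minima of supersolutions}

We prove Proposition \ref{P:M}(ii).

\smallskip\emph{Step 1. Shaking.} Let $u\in\Rc$ be superharmonic and $|x_0|\le2\eps$. Apply Lemma \ref{L:S}(iv) with $\varphi=\Qs u(t+\tau,\cdot+x_0,\cdot)$, $\varphi'=u(t+\tau)$ and $\theta=\theta(t+\tau)$. We get
\[
S_\tau\varphi(x,p)\le u(t,x',p)+\theta(t)d_\eps(x+x_0-x')\qquad\text{for all }x'.
\]
Taking the infimum over $x'$ shows that $\Qs u(\cdot,\cdot+x_0,\cdot)$ is superharmonic.

\smallskip\emph{Step 2. Soft minima of finitely many solutions.} Let $\varpi_i>0$ be finitely many weights with sum $1$. Put
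\[
\Sigma(\kappa,y)=-\frac1\kappa\log\sum_i\varpi_ie^{-\kappa y_i},\qquad\nu_i=\varpi_ie^{-\kappa(y_i-\Sigma)}.
\]
Then $\sum_i\nu_i=1$, and
\begin{equation}\label{Sigma}
\partial_i\Sigma=\nu_i,\qquad\partial^2_{ij}\Sigma=-\kappa(\nu_i\delta_{ij}-\nu_i\nu_j),\qquad\kappa\,\partial_\kappa\Sigma=\sum_i\nu_i(y_i-\Sigma).
\end{equation}
Let $Y^i$ be solutions to \eqref{pen} on $[0,\tau]$, along the same $(X,I)$. Let $\bar Y_s=\Sigma(\kappa,Y_s)$, with $\kappa=\kappa(t+s)$. We claim that $\bar Y_s+C_*\eps\theta(t+s)$ is a supersolution.

By It\^o's formula, the integrands of $\bar Y$ are
\[
\bar Z=\sum_i\nu_iZ^i,\qquad\bar V=\sum_i\nu_iV^i,\qquad\bar U=-\frac1\kappa\log\sum_i\nu_ie^{-\kappa\hat U^i}.
\]
They are square integrable, since $|\bar U|\le\max_i|\hat U^i|$. As $\kappa'=L\kappa$, the drift of $\bar Y$ is
\[
\sum_i\nu_i\Big[-F^n(Y^i,Z^i,V^i,\hat U^i)+L(Y^i-\bar Y)-\frac\kappa2\big(|Z^i-\bar Z|^2+|V^i-\bar V|^2\big)\Big]+\int\sum_i\nu_i(\bar U-\hat U^i),
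\]
where the integral is over the marks in $(0,\infty)$. By convexity, $n|\bar V|\le\sum_i\nu_i\,n|V^i|$. Together with (HBC), this shows that the drift plus $F^n(\bar Y,\bar Z,\bar V,\bar U)$ is at most
\[
2L\sum_i\nu_i(Y^i-\bar Y)^++\sum_i\nu_i\Big[L|Z^i-\bar Z|-\frac\kappa2|Z^i-\bar Z|^2\Big]+\int\sum_i\nu_i\Big[L\hat\gamma\,(\bar U-\hat U^i)^++\bar U-\hat U^i\Big].
\]
The monotonicity of $f$ in $\ell$ is what gives the positive part in the last term.

The first term is at most $L/\kappa$, by the formula for $\nu_i$ and the inequality $re^{-\kappa r}\le1/(2\kappa)$. The second is at most $L^2/(2\kappa)$. For the third, fix a mark and put $D_i=\kappa(\bar U-\hat U^i)$. Then $\sum_i\nu_ie^{D_i}=1$, so that
\[
\sum_i\nu_iD_i=-\sum_i\nu_i\big(e^{D_i}-1-D_i\big)\le-\frac12\sum_i\nu_i(D_i^+)^2.
\]
The integrand is thus at most $L^2\hat\gamma^2/(2\kappa)$, and its integral is at most $L^5/(2\kappa)$.

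The three terms add up to at most $2L^5/\kappa\le C_*\eps\theta(t+s)$. Adding $C_*\eps\theta(t+s)$ to $\bar Y$ increases $dK$ by at least $(C_*-L)C_*\eps\theta(t+s)ds$, and $C_*-L\ge1$. This proves the claim.

\smallskip\emph{Step 3. Conclusion.} Let $u^i$ be finitely many superharmonic functions. Apply Step 2 to the solutions with terminal conditions $u^i(t+\tau,X_\tau,P_\tau)$, for which $Y^i_0\le u^i(t,x,p)$. Since $\Sigma$ is increasing in $y$, Lemma \ref{L:lin} shows that $\Sigma(\kappa(t),(u^i)_i)+C_*\eps\theta(t)$ is superharmonic.

Shifts backwards in time preserve superharmonicity. Approximating the integral in $\Ms$ by normalized Riemann sums, we conclude as follows: if $u\in\Rc$ and all its translates in $x$ by at most $r+\eps$ are superharmonic, then so are all translates of $\Ms u$ by at most $r$. By Step 1, this applies to $\Qs u$ with $r=\eps$, and then to $\Ms\Qs u$ with $r=0$.\ep

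\section{Estimates for the regularization}

We prove parts (i), (iii) and (iv) of Proposition \ref{P:M}.

Since $u$ is Lipschitz in $x$, the infimum in $\Qs u$ is attained within distance $C\eps$ of $x$. Hence $\Qs u$ is continuous, satisfies $|\Qs u-u|\le C\eps$, and inherits \eqref{classR}. The variation of $\theta$ contributes at most $C\eps|t-t'|$.

The logarithmic term in $\Ms u$ lies between $\min_\xi u_\xi$ and $\max_\xi u_\xi$, which are within $C\eps\jb x$ of $u$. It is $1$-Lipschitz in $(u_\xi)_\xi$ for the supremum norm. As in \eqref{Sigma}, its derivative with respect to $\log\kappa$ is bounded by the oscillation of $u_\xi$. This proves (i).

For continuous $\varphi$ put $G_\varphi=\int_\Xi\varphi_\xi e^{-\kappa u_\xi}\varpi\,d\xi$, and let $G=G_1$. The density $\varpi$ is smooth in $\xi'$, Lipschitz in $\xi_0$, and vanishes on $\partial\Xi$. A change of variables therefore gives the continuous derivatives
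\begin{align}
D_x^jG_\varphi&=(-\eps)^{-j}\int_\Xi\varphi_\xi e^{-\kappa u_\xi}D^j_{\xi'}\varpi\,d\xi,\notag\\
\partial_tG_\varphi&=\int_\Xi\varphi_\xi e^{-\kappa u_\xi}\big(\eps^{-2}\partial_{\xi_0}\varpi-L\kappa u_\xi\varpi\big)d\xi.\label{derG}
\end{align}
By \eqref{classR}, $\kappa u_\xi$ varies by at most $C$ when $\xi'$ ranges over the unit ball and $\xi_0$ over a subinterval of $[0,1]$ of length $\jb x^{-2}$. Such an interval has mass at least $\jb x^{-4}$ for the density $6\xi_0(1-\xi_0)$. Consequently,
\begin{equation}\label{boundsG}
|D_x^jG|\le C\eps^{-j}G,\qquad\sup_\xi e^{-\kappa u_\xi}\le C\jb x^4G,\qquad|\partial_tG|\le C\jb x^4\eps^{-2}G.
\end{equation}
Since $\Ms u=-\kappa^{-1}\log G+C_*\eps\theta$ and $\kappa^{-1}\le C\eps$, part (iii) follows.

Finally, let $\varphi=u'-u$. The functions $u+r\varphi$, $0\le r\le1$, satisfy \eqref{classR} uniformly. The derivative of $\Ms(u+r\varphi)$ in $r$ is $G_\varphi/G$, where $G_\varphi$ and $G$ are formed with $u+r\varphi$. By \eqref{derG} and \eqref{boundsG},
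\[
|G_\varphi/G|_*\le C\jb x^8\eps^{-2}\int_\Xi|\varphi_\xi|\,d\xi.
\]
Integrating in $r$ proves (iv).\ep

\end{document}
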